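\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{A short proof of the asymptotic stability of homogeneous solutions of the stationary Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Yan proved that small $(-1)$-homogeneous axisymmetric no-swirl solutions of the stationary Navier-Stokes equations with a logarithmic singularity along the axis are asymptotically stable under $L^2$-perturbations of any size. We give a short, self-contained proof. Convergence and the algebraic decay rates both follow from one space-time $L^2$ estimate, obtained by testing the equation against a solution of the backward heat equation. No linearized semigroup, Lorentz space, Fourier splitting or iteration of decay rates is needed. The Hardy-type inequality of Li and Yan is obtained, for all exponents, from one integration by parts.
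\end{abstract}

\section{Introduction}\label{sec_1}

The stationary Navier-Stokes equations in $\R^3$,
\[
 -\Delta u+(u\cdot\nabla)u+\nabla P=0,\qquad \dive u=0,
\]
have the symmetry $u(x)\to\lambda u(\lambda x)$, $\lambda>0$. Solutions fixed by this symmetry are called $(-1)$-homogeneous. We write $r=|x|$, $x'=(x_1,x_2,0)$ and $y=\cos\theta=x_3/r$, and let $e_r$, $e_\theta$ be the usual unit vectors of spherical coordinates.

By a theorem of \v{S}ver\'ak \cite{Sverak}, the Landau solutions are the only nonzero $(-1)$-homogeneous solutions which are smooth away from the origin. Karch and Pilarczyk \cite{KP} proved that the small ones are asymptotically stable in $L^2$. L.~Li, Y.Y.~Li and Yan \cite{LLY} classified the axisymmetric no-swirl $(-1)$-homogeneous solutions which are smooth away from the axis $\{x'=0\}$. The least singular of these are
\begin{equation}\label{eq_u}
 u^{c,\gamma}=\frac1r\Big(U'(y)\,e_r+\frac{U(y)}{\sin\theta}\,e_\theta\Big),\qquad c=(0,0,c_3),
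\end{equation}
where
\begin{equation}\label{eq_U}
 (1-y^2)U'+2yU+\tfrac12U^2=c_3(1-y^2)\quad\text{in }(-1,1),\qquad U(0)=\gamma .
\end{equation}
Their stability was established by Li and Yan \cite{LY}.

A perturbation $w$ of $u^{c,\gamma}$, with the external force kept fixed, solves
\begin{equation}\label{eq_w}
\left\{
\begin{aligned}
 &w_t-\Delta w+(w\cdot\nabla)w+(w\cdot\nabla)u^{c,\gamma}+(u^{c,\gamma}\cdot\nabla)w+\nabla\pi=0,\\
 &\dive w=0,\qquad w(0)=w_0 .
\end{aligned}
\right.
\end{equation}
Let $\|\cdot\|_p$ be the norm of $L^p(\R^3)$ and $(\cdot,\cdot)$ the inner product of $L^2(\R^3)$. The subscript $\sigma$ indicates divergence free vector fields. Set
\[
 N(v,\varphi):=(v\cdot\nabla v,\varphi)+(v\cdot\nabla u^{c,\gamma},\varphi)+(u^{c,\gamma}\cdot\nabla v,\varphi).
\]
As in \cite{LY}, a weak solution of \eqref{eq_w} is a field $w\in L^\infty([0,\infty),L^2_\sigma)\cap L^2([0,\infty),\dot H^1_\sigma)$ with $w(0)=w_0$ such that
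\begin{equation}\label{eq_weak}
 (w(t),\varphi(t))+\int_s^t\big[(\nabla w,\nabla\varphi)+N(w,\varphi)\big]d\tau=(w(s),\varphi(s))+\int_s^t(w,\varphi_\tau)\,d\tau
\end{equation}
whenever $0\le s\le t<\infty$ and $\varphi\in C([0,\infty),H^1_\sigma)\cap C^1([0,\infty),L^2_\sigma)$. We consider weak solutions satisfying the energy inequality
\begin{equation}\label{eq_energy}
 \|w(t)\|_2^2+\int_s^t\|\nabla w\|_2^2\,d\tau\le\|w(s)\|_2^2\quad\text{for $s=0$ and a.e.\ $s>0$, and all $t\ge s$}.
\end{equation}
In \cite{LY} this is assumed for every $s$. The following is the stability theorem \cite[Theorem 1.2]{LY}, in a quantitative form.

\begin{thm}\label{thmW}
There are absolute constants $\mu_0,C>0$ with the following property. Let $c=(0,0,c_3)$, $|(c,\gamma)|<\mu_0$, $w_0\in L^2_\sigma(\R^3)$, and let $w$ be any weak solution of \eqref{eq_w} satisfying \eqref{eq_energy}. Then
\begin{equation}\label{eq_main}
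 \|w(T)\|_2\le 2\Big(\frac1T\int_0^T\|e^{t\Delta}w_0\|_2^2\,dt\Big)^{1/2}+\frac{C\|w_0\|_2^3}{\sqrt T}\qquad\text{for all }T>0 .
\end{equation}
In particular, $\lim_{t\to\infty}\|w(t)\|_2=0$. If in addition $w_0\in L^p(\R^3)$ with $\frac65<p<2$, and $\kappa:=\frac32(\frac1p-\frac12)$, then
\begin{equation}\label{eq_rate}
 \|w(t)\|_2\le\Big(\frac{2\|w_0\|_p}{\sqrt{1-2\kappa}}+C\|w_0\|_2^{1+4\kappa}\Big)\,t^{-\kappa}\qquad\text{for all }t>0 .
\end{equation}
\end{thm}

The singularity along the axis is controlled by the Hardy-type inequality \cite[Theorem 1.3]{LY}. We need only one case of it, but our proof is no longer in general. In $\R^n$ we write $x'=(x_1,\dots,x_{n-1},0)$.

\begin{thm}\label{thmH}
Let $n\ge2$, $1\le p<\infty$, $\alpha p>1-n$ and $(\alpha+\beta)p>-n$. There is $C=C(n,p,\alpha,\beta)$ such that, for all $\alpha'\le\alpha$ and $v\in C^1_c(\R^n)$,
\begin{equation}\label{eq_H}
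 \big\||x|^\beta|x'|^\alpha v\big\|_{L^p(\R^n)}\le C\big\||x|^{\beta+\alpha-\alpha'}|x'|^{\alpha'+1}\nabla v\big\|_{L^p(\R^n)} .
\end{equation}
If $\alpha'>\alpha$, no such constant exists.
\end{thm}

The proof of stability in \cite{LY} derives expansions of $U$ at $y=\pm1$ using \cite{LLY}, proves \eqref{eq_H} in spherical coordinates, and then appeals to the argument of \cite{KP}. That argument, which follows Borchers and Miyakawa \cite{BM}, constructs the analytic semigroups of the linearized operator and its adjoint, proves decay estimates for them, and estimates the Duhamel formula in weak Lebesgue spaces.

Other routes are available because $u^{c,\gamma}\in L^{3,\infty}$, as Bradshaw and Palmer \cite{BP} observed. For small flows in this space, Karch, Pilarczyk and Schonbek \cite{KPS} construct a decaying solution by generalized energy inequalities and Fourier splitting. Bradshaw and Palmer prove convergence by eventual regularity, small data theory and weak-strong uniqueness. These two results give no rate. Hishida and Schonbek \cite{HS} obtain rates from Lorentz space estimates for the linearized evolution operator and Fourier splitting. They cover the larger range $1\le p<2$, under a smallness condition depending on $p$. For Landau solutions, De Nitti, Wang and Zhang \cite{DWZ} avoid Fourier splitting but keep those linear estimates.

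The linearized evolution enters the proofs of the rates because, in the Duhamel formula for the heat equation, the terms containing $u^{c,\gamma}$ produce the nonintegrable kernel $(t-s)^{-1}$. We observe that it suffices to bound $w$ in $L^2(\R^3\times(0,T))$. In that norm these terms are absorbed by means of an energy identity for the heat equation, and the nonlinear term contributes at most $\frac14$ of the norm plus $C\|w_0\|_2^3$, uniformly in $T$.

The individual devices are known. Passing from time averages to pointwise decay through the energy inequality is as in \cite{BM,KP}. Global space-time estimates for unperturbed weak solutions, and their use for decay, can be found in Giga and Sohr \cite{GS} and Sohr \cite[Chapter V]{Sohr}. Absorbing a critical term by duality or maximal regularity is familiar from the uniqueness proofs of Lions and Masmoudi \cite{LM} and Monniaux \cite{Mo}. A Hardy-type bound is applied to the gradient of an adjoint solution in \cite[Proposition 3.3]{HS}, there to prove regularity. Deriving Hardy inequalities from the divergence of a vector field is classical. Huang and Ye \cite{HY} used this method to find the best constant in \eqref{eq_H} for $\alpha'=\alpha$ when $p=2$ or $\beta\ge0$. See also \cite{LY2,MN} for extensions of \eqref{eq_H}, which remove the restriction $p<n$ made in \cite{LY}.

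\begin{rmk}\label{rmk_const}
The constant in \eqref{eq_rate} depends on both norms of $w_0\in L^p\cap L^2_\sigma$, whereas the list of dependences in \cite[Theorem 1.2]{LY} names $\|w_0\|_p$ but not $\|w_0\|_2$. The argument of \cite[Section 5]{KP}, to which \cite{LY} refers for the proof, also carries the energy of $w$ in its constants, and \cite[Theorem 1.2]{DWZ} records this dependence explicitly. We read the statement of \cite{LY} in that sense. By scaling, a constant independent of $\|w_0\|_2$ would amount to the linear bound $\|w(t)\|_2\le C'\|w_0\|_p\,t^{-\kappa}$ for data of any size. Estimate \eqref{eq_main} gives this bound, with $C'=C'(p)$, as soon as $t^{1/2-\kappa}\|w_0\|_p\ge\|w_0\|_2^3$. We do not claim it for all $t>0$, and know no proof of that even when $u^{c,\gamma}=0$.
\end{rmk}

\begin{rmk}
Existence of weak solutions is a separate statement, which we neither use nor reprove. By \cite[Theorem 2.7]{KPS}, if $|(f\cdot\nabla g,u^{c,\gamma})|\le K\|\nabla f\|_2\|\nabla g\|_2$ on $\dot H^1_\sigma$ with $K\le\frac12$, then every $w_0\in L^2_\sigma$ gives rise to a weakly continuous weak solution satisfying \eqref{eq_energy}. Estimate \eqref{eq_mult} below gives $K=\frac18$.
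\end{rmk}

Section \ref{sec_E} contains the pointwise bounds on $u^{c,\gamma}$. We prove Theorem \ref{thmH} in Section \ref{sec_H} and Theorem \ref{thmW} in Section \ref{sec_W}. None of the papers cited above is used in the proofs. Outside Theorem \ref{thmH} and its proof, $C$ denotes absolute constants.

\section{Estimates for the solutions $u^{c,\gamma}$}\label{sec_E}

\begin{lem}\label{lemS}
Let $\mu:=|c_3|+|\gamma|<\frac1{10}$. Then the solution of \eqref{eq_U} exists on $(-1,1)$, and
\begin{equation}\label{eq_ptwise}
 |u^{c,\gamma}|\le\frac{C\mu}{\sqrt{|x||x'|}},\qquad |\nabla u^{c,\gamma}|\le\frac{C\mu}{|x||x'|}\qquad\text{for }x'\ne0 .
\end{equation}
Moreover, $u^{c,\gamma}\in W^{1,1}_{loc}(\R^3)$ and $\dive u^{c,\gamma}=0$ in $\R^3$.
\end{lem}

\begin{proof}
We may assume $\mu>0$. The substitution $U=(1-y^2)g$ turns \eqref{eq_U} into
\begin{equation}\label{eq_g}
 g'=\frac{c_3}{1-y^2}-\frac{g^2}{2},\qquad g(0)=\gamma .
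\end{equation}
Let $\ell(y)=1-\ln(1-|y|)$, so that $\ell\ge1$ and $\int_0^1\ell^2=5$. As long as $|g|\le2\mu\ell$ between $0$ and $y$, integration of \eqref{eq_g} gives
\[
 |g(y)|\le\mu\ell(y)+10\mu^2<2\mu\ell(y).
\]
By continuity, $g$ exists and satisfies $|g|\le 2\mu\ell$ on all of $(-1,1)$.

Since $\sin\theta\,e_\theta=ye_r-e_3$, we can write \eqref{eq_u} as
\[
 u^{c,\gamma}=\frac{k\,e_r-g\,e_3}{r},\qquad k:=U'+yg=c_3-yg-\tfrac12(1-y^2)g^2 .
\]
From $\ell\le C(\sin\theta)^{-1/2}$ and \eqref{eq_g} we get
\[
 |g|+|k|\le C\mu(\sin\theta)^{-1/2},\qquad |g'|+|k'|\le C\mu(\sin\theta)^{-2}.
\]
This gives \eqref{eq_ptwise}, because $|x'|=r\sin\theta$, $|\nabla y|=\sin\theta/r$ and $|\nabla e_r|\le C/r$.

Both bounds in \eqref{eq_ptwise} are locally integrable, and almost every line in each coordinate direction misses the axis. Hence $u^{c,\gamma}\in W^{1,1}_{loc}(\R^3)$, and its divergence can be computed off the axis, where \eqref{eq_u} gives $r^{-2}(U'-U')=0$.
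\end{proof}

\section{Proof of Theorem \ref{thmH}}\label{sec_H}

\begin{proof}[Proof of Theorem \ref{thmH}]
Let $W=|x|^{\beta p}|x'|^{\alpha p}$, $A=n-1+\alpha p$ and $B=n+(\alpha+\beta)p$. The hypotheses say that $A,B>0$, so $W\in L^1_{loc}(\R^n)$. For $x'\neq0$,
\[
 \dive(Wx')=AW+\beta p\frac{|x'|^2}{|x|^2}W,\qquad \dive\Big(\frac{|x'|^2}{|x|^2}Wx\Big)=B\frac{|x'|^2}{|x|^2}W,
\]
the second formula being Euler's identity for homogeneous functions. Therefore
\[
 Z:=W\Big(x'-\frac{\beta p}{B}\frac{|x'|^2}{|x|^2}\,x\Big)\qquad\text{satisfies}\qquad \dive Z=AW,\quad |Z|\le C|x'|W .
\]
Let $0\le\eta_\delta\le1$ be smooth, equal to $0$ for $|x'|\le\delta$ and to $1$ for $|x'|\ge2\delta$, with $|\nabla\eta_\delta|\le C/\delta$. Then
\[
 A\int W\eta_\delta|v|^p=-\int Z\cdot\nabla(\eta_\delta|v|^p)\le C\int W|v|^{p-1}|x'||\nabla v|+C\int_{\{|x'|\le2\delta\}}W|v|^p .
\]
The last integral tends to $0$ with $\delta$. H\"older's inequality for the measure $W\,dx$ now gives \eqref{eq_H} for $\alpha'=\alpha$. The case $\alpha'<\alpha$ follows from $|x'|\le|x|$.

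For the last assertion, fix a nonzero $v\in C_c^1(\{x'\ne0\})$ and apply \eqref{eq_H} to $v((x-e_n)/\delta)$. As $\delta\to0$, the two norms are comparable to $\delta^{\alpha+n/p}$ and $\delta^{\alpha'+n/p}$ respectively. This forces $\alpha'\le\alpha$.
\end{proof}

\begin{cor}\label{corH}
There is $\mu_0>0$ such that, if $|(c,\gamma)|<\mu_0$, then for all $v\in H^1_\sigma(\R^3)$ and $\varphi\in H^2(\R^3)$,
\begin{equation}\label{eq_N}
 |N(v,\varphi)|\le\Big(\frac12\|v\|_2+C\|v\|_2^2\|\nabla v\|_2\Big)\|\Delta\varphi\|_2 .
\end{equation}
\end{cor}

\begin{proof}
Write $u=u^{c,\gamma}$. Theorem \ref{thmH} with $n=3$, $p=2$, $\alpha=\beta=-\frac12$ and $\alpha'=-1$ gives, by density,
\begin{equation}\label{eq_H3}
 \int_{\R^3}\frac{|f|^2}{|x||x'|}\,dx\le C\|\nabla f\|_2^2,\qquad f\in H^1(\R^3).
\end{equation}
Here $f$ may be vector or matrix valued. By Lemma \ref{lemS}, we can thus fix $\mu_0$ so small that
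\begin{equation}\label{eq_mult}
 \big\||u|f\big\|_2\le\tfrac18\|\nabla f\|_2,\qquad f\in H^1(\R^3).
\end{equation}
Since $u$ and $v$ are divergence free,
\[
 N(v,\varphi)=-\sum_{i,j}\int_{\R^3}(v_iv_j+v_iu_j+u_iv_j)\,\partial_i\varphi_j\,dx .
\]
Indeed, for smooth compactly supported $v$ and $\varphi$ this is an integration by parts, as $u\in W^{1,1}_{loc}$. Both sides are continuous on $H^1_\sigma\times H^1$ by \eqref{eq_ptwise}, \eqref{eq_H3} and the embedding $H^1\subset L^4$, so the identity holds in general.

Now apply \eqref{eq_mult} and the Sobolev inequality to $f=\nabla\varphi$. Using $\|\nabla^2\varphi\|_2=\|\Delta\varphi\|_2$ and $\|v\|_3^2\le C\|v\|_2\|\nabla v\|_2$, we obtain
\begin{align*}
 |N(v,\varphi)|&\le\|v\|_2\Big(2\big\||u|\nabla\varphi\big\|_2+\|v\|_3\|\nabla\varphi\|_6\Big)\\
 &\le\|v\|_2\Big(\frac14+C\|v\|_2^{1/2}\|\nabla v\|_2^{1/2}\Big)\|\Delta\varphi\|_2 .
\end{align*}
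The inequality $a\le\frac14+a^2$, applied to the second term in the parentheses, gives \eqref{eq_N}.
\end{proof}

\section{Proof of Theorem \ref{thmW}}\label{sec_W}

\begin{proof}[Proof of Theorem \ref{thmW}]
Take $\mu_0$ from Corollary \ref{corH} and fix $T>0$. Let $h(t)=e^{t\Delta}w_0$, and let $\|\cdot\|_Q$ be the norm of $L^2(Q)$, where $Q=\R^3\times(0,T)$. Note that $\|w\|_Q\le\sqrt T\|w_0\|_2<\infty$.

For $f\in C_c^\infty((0,T),H^2_\sigma)$, extended by zero to all times, set
\[
 \varphi(t)=\int_0^\infty e^{s\Delta}f(t+s)\,ds .
\]
Then $\varphi\in C^1([0,\infty),H^2_\sigma)$, so it is admissible in \eqref{eq_weak}, and
\[
 \varphi_t+\Delta\varphi=-f,\qquad \varphi(T)=0,\qquad (w_0,\varphi(0))=\int_0^T(h,f)\,dt .
\]
Since $2(\varphi_t,\Delta\varphi)=-\frac{d}{dt}\|\nabla\varphi\|_2^2$, we have
\begin{equation}\label{eq_maxreg}
 \|f\|_Q^2=\|\varphi_t\|_Q^2+\|\nabla\varphi(0)\|_2^2+\|\Delta\varphi\|_Q^2\ge\|\Delta\varphi\|_Q^2 .
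\end{equation}
With this test function, \eqref{eq_weak} on $[0,T]$ reads
\[
 \int_0^T(w-h,f)\,dt=-\int_0^TN(w,\varphi)\,dt .
\]
By \eqref{eq_energy} with $s=0$, we have $\int_0^T\|w\|_2^4\|\nabla w\|_2^2\,dt\le\|w_0\|_2^6$. So \eqref{eq_N}, the Cauchy-Schwarz inequality in $t$ and \eqref{eq_maxreg} give
\[
 \Big|\int_0^T(w-h,f)\,dt\Big|\le\Big(\frac12\|w\|_Q+C\|w_0\|_2^3\Big)\|f\|_Q .
\]
The fields $f$ are dense in $L^2((0,T),L^2_\sigma)$, which contains $w-h$. Hence $\|w-h\|_Q\le\frac12\|w\|_Q+C\|w_0\|_2^3$, and therefore
\[
 \|w\|_Q\le2\|h\|_Q+2C\|w_0\|_2^3 .
\]
By \eqref{eq_energy}, $\|w(T)\|_2\le\|w(s)\|_2$ for a.e.\ $s\in(0,T)$. Thus $\sqrt T\|w(T)\|_2\le\|w\|_Q$, which proves \eqref{eq_main}.

By Plancherel's theorem and dominated convergence, $\|h(t)\|_2\to0$ as $t\to\infty$. So the right side of \eqref{eq_main} tends to $0$ as $T\to\infty$.

Finally, let $w_0\in L^p$ with $\frac65<p<2$, so that $0<2\kappa<1$. Young's convolution inequality gives $\|h(t)\|_2\le t^{-\kappa}\|w_0\|_p$. From \eqref{eq_main} and $\|w(t)\|_2\le\|w_0\|_2$ we get
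\[
 \|w(t)\|_2\le\frac{2\|w_0\|_p}{\sqrt{1-2\kappa}}\,t^{-\kappa}+C\min\big\{\|w_0\|_2,\ \|w_0\|_2^3\,t^{-1/2}\big\}.
\]
Since $\min\{a,b\}\le a^{1-2\kappa}b^{2\kappa}$, estimate \eqref{eq_rate} follows.
\end{proof}

\end{document}
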